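\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\re{{\mathrm e}}
\newcommand\cB{{\mathcal B}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Tilings without density]{Tilings of the line at level zero need not have a density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A38, Secondary 52C23, 30D15}
\keywords{Translational tiling, spectral gap, uniform density}

\begin{abstract}
Kolountzakis and Lev asked whether a set of bounded density with which a
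nonzero integrable function tiles the line at level zero must have a
uniform density. We show that the answer is negative, even for uniformly
discrete sets and Schwartz functions, and that the lower and upper
densities can be prescribed. We also characterize the band-limited
functions that admit such tilings, and prove that a set with a long
enough spectral gap is an arithmetic progression.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the distribution of discrete sets $\La\subset\bR$
for which
\begin{equation}\label{eq:tile}
    \sum_{\la\in\La} f(x-\la)=w \quad\text{a.e.},
\end{equation}
where $f\in L_1(\bR)$ is nonzero and $w$ is a constant. One says then
that $f$ \emph{tiles with $\La$ at level $w$}. We always assume that
$\La$ has \emph{bounded density}, i.e., that
$\sup_x\#(\La\cap[x,x+1))<\infty$. The series in~\eqref{eq:tile} then
converges absolutely a.e., and its sum is $f*\delta_\La$, where
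$\delta_\La:=\sum_{\la\in\La}\delta_\la$.

We write $\hat f(\xi):=\int f(x)\re^{-2\pi i\xi x}\,dx$ and call the
support of the Fourier transform of a tempered distribution its
\emph{spectrum}. By~\cite[Theorem~4.1]{KL16}, relation~\eqref{eq:tile}
forces $\hat f$ to vanish at every nonzero point of the spectrum
of~$\delta_\La$. The study of tilings thus leads to sets for which
$\delta_\La$ has spectral gaps.

The set $\La$ has \emph{uniform density} $D$ if
$\#(\La\cap I)=D|I|+\mathrm{o}(|I|)$ as $|I|\to\infty$, uniformly in the
position of the interval~$I$. In that case the lower and upper densities
\[
    d_-(\La):=\liminf_{R\to\infty}\frac{\#(\La\cap(-R,R))}{2R},\qquad
    d_+(\La):=\limsup_{R\to\infty}\frac{\#(\La\cap(-R,R))}{2R}
\]
both equal $D$. At a nonzero level the situation is described by a
result of Kolountzakis and Lagarias~\cite[Lemma~2.3]{KL96}, which we
quote in the form given in~\cite[Theorem~1.1]{KL21}.

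\begin{thmA}
If $f\in L_1(\bR)$ tiles at a level $w\ne0$ with a set $\La$ of bounded
density, then $\int f\ne0$ and $\La$ has uniform density $w/\int f$.
\end{thmA}

Kolountzakis and Lev~\cite{KL21} proved that for $w=0$ and nonempty $\La$
one has $\int f=0$ and that $\La$ meets every sufficiently long interval.
They asked~\cite[Sect.~1.2]{KL21} whether $\La$ must also have a uniform
density.

The answer is positive for compactly supported $f$, because $\La$ is then
a finite union of arithmetic progressions~\cite{LM,KL96}. For general $f$
non-periodic tilings do exist. They were obtained in~\cite{KL16} by
Kargaev's implicit function method~\cite{Ka}, and in~\cite{KL21} from the
crystalline measures of Kurasov and Sarnak~\cite{KS}. Those sets tile at
nonzero levels and so fall under Theorem~A. Lev~\cite{Lev} found sets
that admit tilings at level zero only, which shows that the question
cannot be reduced to Theorem~A. For tilings by sets of unbounded density
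see~\cite{KL21} and the recent paper~\cite{Ts}.

Our first theorem answers the question in the negative. Let $S=-S$ be a
nonempty compact subset of $\bR$. We call a number $r>0$
\emph{admissible for $S$} if
\[
    (S+S)\cap r\bZ=\{0\}.
\]
Every $r>2\max S$ is admissible.

\begin{theorem}\label{thm:main}
Let $S=-S$ be a nonempty compact set with $0\notin S$, and let $0<p<q$ be
such that all numbers in $[p,q]$ are admissible for~$S$. Then there is a
uniformly discrete set $\La\subset\bR$ with
\[
    d_-(\La)=p,\qquad d_+(\La)=q,
\]
such that $\widehat{\delta_\La}$ vanishes in a neighbourhood of~$S$.
Every $f\in L_1(\bR)$ with spectrum in $S$ tiles with $\La$ at level zero.
\end{theorem}

Here \emph{uniformly discrete} means that the distances between distinct
points of $\La$ are bounded away from zero. For $S=[-b,-a]\cup[a,b]$ with
$0<a<b$, the theorem applies whenever $2b<p<q$, and $f$ may be taken in
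the Schwartz class. Thus for one fixed~$f$ the ratio $d_+(\La)/d_-(\La)$
can be arbitrarily large.

The same construction shows which band-limited functions have tilings
without uniform density. We say that $g\in L_\infty(\bR)$ has a
\emph{uniform mean} if $|I|^{-1}\int_Ig$ has a limit as $|I|\to\infty$,
uniformly in the position of~$I$.

\begin{theorem}\label{thm:char}
For $f\in L_1(\bR)$ with compact spectrum the following are equivalent:
\begin{itemize}
\item[(i)] $f$ tiles at level zero with a set of bounded density that has
    no uniform density;
\item[(ii)] $f$ tiles at level zero with a uniformly discrete set that
    has no uniform density;
\item[(iii)] the equation $f*g=0$ has a real bounded solution without
    uniform mean.
\end{itemize}
The implication {\rm(i)$\Rightarrow$(iii)} holds for every $f\in L_1(\bR)$.
\end{theorem}

Condition (iii) is linear and involves no point sets. It can often be
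read off from the set
$Z:=\{\xi\in\bR\mid \hat f(\xi)=\hat f(-\xi)=0\}$.

\begin{corollary}\label{cor:zeros}
Let $f\in L_1(\bR)$.
\begin{itemize}
\item[(a)] If $Z$ is at most countable in some neighbourhood of the
    origin, then every set of bounded density with which $f$ tiles has a
    uniform density.
\item[(b)] If $f$ has compact spectrum and $Z$ has positive measure in
    every neighbourhood of the origin, then $f$ tiles at level zero with
    a uniformly discrete set that has no uniform density.
\end{itemize}
\end{corollary}

Finally, the density cannot vary when the spectral gap is long enough.

\begin{theorem}\label{thm:rigid}
Let $0<a<b$, and let $\La$ be a nonempty set of bounded density such that
$\widehat{\delta_\La}$ vanishes on $(a,b)$. If $d_-(\La)<2b-4a$, then
$\La$ is an arithmetic progression.
\end{theorem}

So, for the gap $(a,b)$, every pair of densities $q>p>2b$ occurs, and no
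pair with $q>p$ and $p<2b-4a$ does. Letting $a/b\to0$, we see that the
factor $2$ in the condition $p>2b$ cannot be replaced by a smaller
absolute constant.

Theorems~\ref{thm:main} and~\ref{thm:char} are proved in
Section~\ref{sec:2}. Following Kargaev~\cite{Ka} and Kolountzakis and
Lev~\cite{KL16}, we find the displacements of all the points at once from
a fixed point equation in a Banach space. In those papers the unperturbed
set is $\bZ$, and the linear part of the equation is inverted by Fourier
series. We start instead from a sequence of slowly varying density, and
replace Fourier series by an approximate Poisson formula whose error does
not depend on the position. Theorem~\ref{thm:rigid} is proved in
Section~\ref{sec:3} by deriving a Riccati equation for a Cauchy transform
of~$\delta_\La$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:char}}\label{sec:2}

Fix a nonempty compact set $K=-K$, a real Schwartz function $k$ with
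spectrum in~$K$, and numbers $p_0>0$ and $\kappa\ge1$. Until the end of
the proof of Lemma~\ref{lem:fixed}, the letters $C,C_0$ denote constants
that depend on these data only. Let $\eta>0$, and let $\rho\in C^1(\bR)$
satisfy the following conditions for some $p\ge p_0$:
\begin{itemize}
\item[(R1)] $p\le\rho(x)\le\kappa p$ for all $x\in\bR$;
\item[(R2)] $|\rho'(x)|\le\eta p$ for all $x\in\bR$;
\item[(R3)] every value of $\rho$ is admissible for $K$.
\end{itemize}
A number $r$ admissible for $K$ has no nonzero multiple in $K$ either,
since $\xi\in K$ implies $2\xi\in K+K$. Put
\[
    \Phi(x):=\int_0^x\rho(t)\,dt,\qquad \Psi:=\Phi^{-1},\qquad
    x_n:=\Psi(n),\quad n\in\bZ.
\]
By (R1) we have $x_{n+1}-x_n\ge(\kappa p)^{-1}$, and hence
\begin{equation}\label{eq:sum}
    \sum_{n\in\bZ}(1+|t-x_n|)^{-2}\le2(1+\kappa p)\le Cp,\qquad t\in\bR.
\end{equation}
We begin with the approximate Poisson formula.

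\begin{lemma}\label{lem:poisson}
Let $t\in\bR$, and let $h\in C^1(\bR)$ have spectrum in $K\cup(K+K)$ and
satisfy
\[
    |h(x)|+|h'(x)|\le A(1+|x-t|)^{-4},\qquad x\in\bR.
\]
If $\mu$ is a $1$-periodic measure with $\mu([0,1))=0$ and
$|\mu|([0,1))\le2$, then
\[
    \Bigl|\int_\bR h(\Psi(y))\Psi'(y)\,d\mu(y)\Bigr|\le C\eta A.
\]
\end{lemma}

\begin{proof}
Set $\tau:=\Phi(t)$, $r:=\rho(t)$, $\Psi_t(y):=t+(y-\tau)/r$, and
$H(y):=h(\Psi_t(y))/r$. By (R3),
$|\hat H(m)|=|\hat h(mr)|=0$ for every integer $m\ne0$. The continuous
periodic function $\sum_nH(y+n)$ is therefore constant, and so
$\int H\,d\mu=0$.

It remains to compare the two integrands. Write $u:=|y-\tau|/p$. By (R1),
the points $\Psi(y)$ and $\Psi_t(y)$ lie on the same side of~$t$, at
distances between $u/\kappa$ and $u$ from it. Since
$\Psi'=1/(\rho\circ\Psi)$, condition (R2) gives
\[
    |\Psi'(y)-1/r|\le\frac{\eta p\,u}{p^2}=\frac{\eta u}p,
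\]
and integration from $\tau$ to $y$ yields
$|\Psi(y)-\Psi_t(y)|\le\eta u^2/2$. By the mean value theorem,
\[
    |h(\Psi(y))\Psi'(y)-H(y)|
    \le\frac{A}{(1+u/\kappa)^4}\Bigl(\frac{\eta u}p+\frac{\eta u^2}{2p}\Bigr)
    \le\frac{\kappa^4\eta A}{p\,(1+u)^2}.
\]
Splitting the line into unit intervals, we find that
\[
    \int_\bR\frac{d|\mu|(y)}{(1+|y-\tau|/p)^2}
    \le4\sum_{j=0}^\infty(1+j/p)^{-2}\le4(1+p).
\]
The lemma follows with $C=4\kappa^4(1+1/p_0)$.
\end{proof}

We now move the points $x_n$. For a real sequence $\al=(\al_n)$ with
$\|\al\|_\infty\le(4\kappa p)^{-1}$ put
\[
    \La_\al:=\{x_n+\al_n\mid n\in\bZ\}.
\]
Consecutive points of this set are at least $(2\kappa p)^{-1}$ apart. Let
$s(y):=\lfloor y\rfloor-y+\frac12$ and
\[
    N_\al:=s\circ\Phi+\sum_{n\in\bZ}
        \bigl(\mathbf 1_{[x_n+\al_n,\infty)}-\mathbf 1_{[x_n,\infty)}\bigr).
\]
The terms of the sum have disjoint supports. Hence
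\begin{equation}\label{eq:N}
    |N_\al|\le\tfrac32,\qquad N_\al'=\delta_{\La_\al}-\rho,
\end{equation}
the derivative being taken in the sense of distributions. Moreover,
\begin{equation}\label{eq:kN}
    k*N_\al=k*(s\circ\Phi)-\sum_{n\in\bZ}\al_nk(\cdot-x_n)-E(\al),
\end{equation}
where
\[
    E(\al)(t):=\sum_{n\in\bZ}\int_0^{\al_n}
        \bigl[k(t-x_n-y)-k(t-x_n)\bigr]\,dy.
\]

Let $\cB$ be the Banach space of real bounded continuous functions with
spectrum in~$K$, under the supremum norm. By Bernstein's inequality,
$\|v'\|_\infty\le C\|v\|_\infty$ for $v\in\cB$. With $v\in\cB$ we
associate the sequence $\al(v)$ given by
\[
    \al_n(v):=v(x_n)/\rho(x_n),
\]
so that $\|\al(v)\|_\infty\le\|v\|_\infty/p$. For
$\|v\|_\infty\le r_0:=\min\{p_0,(4\kappa)^{-1}\}$ define
\[
    T(v):=k*\bigl(N_{\al(v)}+v\bigr).
\]
This is the convolution of $k$ with a real bounded function, so
$T(v)\in\cB$.

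\begin{lemma}\label{lem:contr}
There is $C_0\ge1$ such that $\|T(0)\|_\infty\le C_0\eta$ and
\[
    \|T(v)-T(\tilde v)\|_\infty\le C_0(\eta+r)\|v-\tilde v\|_\infty
\]
whenever $v,\tilde v\in\cB$ have norms at most $r\le r_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:kN}, we have $T(v)=T(0)+Lv-E(\al(v))$, where
\[
    T(0)=k*(s\circ\Phi),\qquad
    Lv:=k*v-\sum_{n\in\bZ}\frac{v(x_n)}{\rho(x_n)}\,k(\cdot-x_n).
\]
Fix $t\in\bR$. The substitution $x=\Psi(y)$ shows that $T(0)(t)$ is the
integral of Lemma~\ref{lem:poisson} with $h(x)=k(t-x)$ and
$d\mu=s(y)\,dy$. Thus $\|T(0)\|_\infty\le C\eta$.

In the same way, $Lv(t)$ is that integral with $h(x)=v(x)k(t-x)$ and with
$\mu$ equal to Lebesgue measure minus $\delta_\bZ$. This function $h$ has
spectrum in $K+K$, and Bernstein's inequality allows us to take
$A=C\|v\|_\infty$. Therefore the linear operator $L$ satisfies
$\|Lv\|_\infty\le C\eta\|v\|_\infty$.

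Lastly, the sequences $\al:=\al(v)$ and $\tilde\al:=\al(\tilde v)$ are
bounded by $r/p\le1$. Using~\eqref{eq:sum}, we get
\begin{align*}
    |E(\al)(t)-E(\tilde\al)(t)|
    &\le\frac rp\,\|\al-\tilde\al\|_\infty
        \sum_{n\in\bZ}\sup_{|y|\le1}|k'(t-x_n-y)|\\
    &\le Cr\|\al-\tilde\al\|_\infty
     \le\frac{Cr}{p_0}\,\|v-\tilde v\|_\infty.
\end{align*}
The three estimates together prove the lemma.
\end{proof}

\begin{lemma}\label{lem:fixed}
There is $\eta>0$, depending only on $K$, $k$, $p_0$ and $\kappa$, with
the following property. For every $p\ge p_0$ and every $\rho$ satisfying
{\rm(R1)--(R3)} there exists a uniformly discrete set $\La$ such that
\begin{itemize}
\item[(a)] $\#(\La\cap I)=\int_I\rho+\mathrm{O}(1)$, uniformly over all
    bounded intervals~$I$;
\item[(b)] $\widehat{\delta_\La}=\hat\rho$ in the interior $U$ of the set
    $\{\xi\mid\hat k(\xi)=1\}$;
\item[(c)] $f*\delta_\La=f*\rho$ a.e.\ for every $f\in L_1(\bR)$ with
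    spectrum in~$U$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r:=\min\{r_0,(4C_0)^{-1}\}$ and $\eta:=r/(2C_0)$. By
Lemma~\ref{lem:contr}, the mapping $T$ has Lipschitz constant at most
$\frac12$ on the closed ball of radius $r$ about the origin of~$\cB$, and
$\|T(0)\|_\infty\le r/2$. So $T$ maps this ball into itself and has a
fixed point $v$ there. Put $\al:=\al(v)$ and $\La:=\La_\al$. Then $\La$
is uniformly discrete, and (a) follows from~\eqref{eq:N}.

The equality $T(v)=v$ means that
$\hat k\,\widehat{N_\al}=(1-\hat k)\hat v$. Hence $\widehat{N_\al}$
vanishes in~$U$, and (b) also follows from~\eqref{eq:N}.

For (c), choose a Schwartz function $\chi$ such that $\hat\chi$ is
supported in $U$ and equals $1$ on the spectrum of~$f$. Then $f=f*\chi$,
and $\chi*(\delta_\La-\rho)=0$ by~(b). Since $|\chi|*\delta_\La$ and
$\rho$ are bounded, Fubini's theorem gives
$f*(\delta_\La-\rho)=f*\bigl(\chi*(\delta_\La-\rho)\bigr)=0$.
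\end{proof}

We shall use several times the fact that, for $g\in L_\infty(\bR)$ and
$\psi\in L_1(\bR)$,
\begin{equation}\label{eq:mean}
    \int_I\psi*g=\Bigl(\int_\bR\psi\Bigr)\int_Ig+\mathrm{o}(|I|),
    \qquad|I|\to\infty,
\end{equation}
uniformly in the position of~$I$. It follows by dominated convergence
from the bound
$\bigl|\int_{I-y}g-\int_Ig\bigr|\le2\|g\|_\infty\min\{|y|,|I|\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\{mr\mid m\in\bZ\setminus\{0\},\ r\in[p,q]\}$ is closed and does
not meet the compact set $S+S$. Hence, for small $\delta>0$, all numbers
in $[p,q]$ are admissible for $K:=S+[-\delta,\delta]$. As $0\notin S$, we
may also assume that $K\cap[-\delta,\delta]=\varnothing$. Choose $k$ so
that $\hat k$ is real, even, smooth, supported in~$K$, and equal to $1$
near~$S$. Let $\eta$ be given by Lemma~\ref{lem:fixed} for $p_0:=p$ and
$\kappa:=q/p$.

Take a Schwartz function $\psi\ge0$ with $\int\psi=1$ and spectrum in
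$[-1,1]$, and put $\psi_\gamma(x):=\gamma\psi(\gamma x)$ for
$0<\gamma\le\delta$. Define
\[
    G:=\bigcup_{j\ge1}\{x\in\bR\mid(2j)!\le|x|<(2j+1)!\},\qquad
    \rho:=p+(q-p)\,\psi_\gamma*\mathbf 1_G.
\]
Then $p\le\rho\le q$, which gives (R1) and (R3). Also
$|\rho'|\le(q-p)\gamma\|\psi'\|_{L_1}$, so that (R2) holds once $\gamma$
is small enough. Let $\La$ be the set provided by Lemma~\ref{lem:fixed}.

The spectrum of $\rho$ lies in $[-\delta,\delta]$ and so does not
meet~$K$. By~(b), $\widehat{\delta_\La}$ vanishes in the neighbourhood
$U$ of~$S$. By~(c), $f*\delta_\La=f*\rho=0$ for every $f\in L_1(\bR)$
with spectrum in~$S$. Finally, (a) and~\eqref{eq:mean} give
\[
    \frac{\#(\La\cap(-R,R))}{2R}
    =p+(q-p)\frac{|G\cap(-R,R)|}{2R}+\mathrm{o}(1).
\]
The fraction on the right lies in $[0,1]$, tends to $0$ along $R=(2j)!$,
and tends to $1$ along $R=(2j+1)!$. Thus $d_-(\La)=p$ and $d_+(\La)=q$.
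\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (ii) implies (i). Let $f\in L_1(\bR)$ be arbitrary and let $\La$
be as in~(i). Take a smooth compactly supported $\psi\ge0$ with
$\int\psi=1$. The function $g:=\psi*\delta_\La$ is real and bounded,
$f*g=0$, and $\int_Ig=\#(\La\cap I)+\mathrm{O}(1)$. This proves~(iii).

Now let the spectrum of $f$ lie in $[-\sigma,\sigma]$, and let $g$ be as
in~(iii). Then $\int f=0$, since otherwise~\eqref{eq:mean} with $f$ in
place of $\psi$ would show that $g$ has uniform mean zero. By
\eqref{eq:mean} again, we may replace $g$ by a nonzero multiple of
$\psi*g$. We can therefore assume that $g$ is smooth, $|g|\le1$, and $g'$
is bounded.

Put $K:=[-\sigma-1,\sigma+1]$, choose $k$ with $\hat k=1$ near
$[-\sigma,\sigma]$, and let $\eta$ be given by Lemma~\ref{lem:fixed} for
$p_0=\kappa=2$. If $p>2\sigma+2$ and $\eta p\ge\|g'\|_\infty$, then
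$\rho:=p+1+g$ satisfies (R1)--(R3). The resulting uniformly discrete set
$\La$ has the properties
\[
    f*\delta_\La=f*\rho=0,\qquad
    \#(\La\cap I)=(p+1)|I|+\int_Ig+\mathrm{O}(1),
\]
and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
(a) By Theorems~A and~\ref{thm:char}, it is enough to show that every
real bounded solution of $f*g=0$ has a uniform mean. By Wiener's theorem,
$\hat f$ vanishes on the spectrum of~$g$. That spectrum is symmetric and
so lies in~$Z$. Let $\psi$ be a Schwartz function with $\int\psi=1$ and
with spectrum in a small neighbourhood of the origin. Then $\psi*g$ is
bounded, uniformly continuous, and has at most countable spectrum. Every
such function is Bohr almost periodic by a theorem of Loomis~\cite{Lo},
and hence has a uniform mean. By~\eqref{eq:mean}, so does~$g$.

(b) For $j\ge1$ let $Z_j:=Z\cap(-1/j,1/j)$ and
\[
    g_j(x):=\frac1{|Z_j|}\int_{Z_j}\re^{2\pi i\xi x}\,d\xi.
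\]
Then $g_j$ is real, $|g_j|\le1$, $f*g_j=0$, and $g_j\ge\frac12$ on
$[-j/6,j/6]$. As $g_j$ vanishes at infinity, we can choose $t_j$ so that
the sets $\{x\mid|g_j(x-t_j)|>2^{-j-4}\}$ are pairwise disjoint and lie in
$(0,\infty)$. The series $g:=\sum_jg_j(\cdot-t_j)$ converges pointwise
with uniformly bounded partial sums, so $f*g=0$. We have
$|g|\le\frac1{16}$ on $(-\infty,0)$ and $g\ge\frac7{16}$ on each interval
$[t_j-j/6,t_j+j/6]$. Thus $g$ has no uniform mean, and
Theorem~\ref{thm:char} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:3}

Let $\La$ satisfy the assumptions of the theorem, and put $\beta:=b-2a$,
so that $0\le d_-(\La)<2\beta$. In this section the constants may depend
on $\La$, $a$ and~$b$, and $z=x+iy$.

Since $\delta_\La$ is real, its Fourier transform also vanishes on
$(-b,-a)$. Take a real even Schwartz function $\chi$ such that $\hat\chi$
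is supported in $(-b,b)$ and equals $1$ near $[-a,a]$, and set
\[
    \rho:=\chi*\delta_\La,\qquad\mu:=\delta_\La-\rho.
\]
The measure $\mu$ has no spectrum in $(-b,b)$. The function $\rho$ is
real and bounded and has spectrum in $[-a,a]$. It is therefore entire,
and
\begin{equation}\label{eq:rho}
    |\rho(z)|+|\rho'(z)|\le C\re^{2\pi a|y|}.
\end{equation}
Note that $\rho\not\equiv0$. Otherwise $\psi*\delta_\La=0$ for every
Schwartz function $\psi$ with spectrum in $(-b,b)$, which is false if
$\psi\ge0$ and $\psi(0)>0$.

\begin{lemma}\label{lem:cauchy}
There is a meromorphic function $W$ in $\bC$, real on $\bR\setminus\La$,
whose poles are precisely the points of $\La$, all simple and with
residue~$1$, and which has the following property. The function defined
by $h(z):=W(z)\pm\pi i\rho(z)$ for $\pm y>0$ satisfies
\begin{equation}\label{eq:h}
    |h(z)|\le C(1+|y|^{-1})\re^{-2\pi b|y|},\qquad
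    |h'(z)|\le C(1+|y|^{-2})\re^{-2\pi b|y|}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta(x):=\mathbf 1_{(0,\infty)}(x)-\int_{-\infty}^x\chi$
is bounded and decays rapidly. Hence $N:=\theta*\mu$ is real and bounded
and has no spectrum in $(-b,b)$. Also $N'=\mu-\chi*\mu=\mu$. Put
\[
    h(z):=-\int_\bR\frac{N(t)}{(z-t)^2}\,dt,\qquad y\ne0.
\]
Then $h(\bar z)=\overline{h(z)}$ and $|h(z)|\le\pi\|N\|_\infty/|y|$. The
function $(x+i)^{-2}$ has spectrum in $[0,\infty)$, so $h(\cdot+i)$ has
spectrum in $[b,\infty)$. As $h$ is bounded and analytic for $y>\frac12$,
it follows that $\re^{-2\pi ibz}h(z)$ is bounded for $y\ge1$. This gives
the first estimate in~\eqref{eq:h}, and Cauchy's inequality gives the
second.

Let $R>0$ and $\pm R\notin\La$. Integration by parts over $(-R,R)$ shows
that $h$ differs from
\[
    \sum_{\la\in\La\cap(-R,R)}\frac1{z-\la}
    -\int_{-R}^R\frac{\rho(t)}{z-t}\,dt
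\]
by a function analytic near $(-R,R)$. By the Sokhotski--Plemelj formulas,
$h(x+i0)-h(x-i0)=2\pi i\rho(x)$ for $x\notin\La$. Thus the functions
$h\mp\pi i\rho$, $\pm y>0$, continue each other across $\bR\setminus\La$
and define the required function~$W$.
\end{proof}

We shall need the following theorem of Eremenko and Novikov~\cite{EN},
stated here for our normalization of the Fourier transform.

\begin{thmB}
Let $V\not\equiv0$ be a real continuous function of at most polynomial
growth with no spectrum in $(-\beta,\beta)$, and let $n_V(R)$ be the
number of its sign changes on $(0,R)$. Then
$\liminf_{R\to\infty}n_V(R)/R\ge2\beta$.
\end{thmB}

\begin{lemma}\label{lem:unique}
If a tempered distribution of the form $\nu=\sum_{\la\in\La}c_\la\delta_\la$
with real $c_\la$ has no spectrum in $(-\beta,\beta)$, then $\nu=0$.
\end{lemma}

\begin{proof}
Suppose that $\nu\ne0$. For some $m\ge2$, $\nu$ is the $m$-th derivative
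of a continuous function of polynomial growth. Define $V$ by
$\hat V=(2\pi i\xi)^{-m}\hat\nu$, which makes sense because $\hat\nu$
vanishes near the origin. Then $V^{(m)}=\nu$, so $V$ differs from that
function by a polynomial, and $V$ satisfies the assumptions of Theorem~B.

The derivative $V^{(m-1)}$ is a step function with jumps only on~$\La$,
and each integration adds at most one sign change on a given interval.
Hence $n_V(R)\le\#(\La\cap(0,R))+m-1$, and Theorem~B yields
\[
    \liminf_{R\to\infty}\frac{\#(\La\cap(0,R))}R\ge2\beta.
\]
Applying this to $V(-x)$, we get the same bound for $\La\cap(-R,0)$. Thus
$d_-(\La)\ge2\beta$, contrary to the assumption.
\end{proof}

\begin{lemma}\label{lem:riccati}
The function $W$ satisfies the Riccati equation
\[
    \rho\,(W'+W^2+\pi^2\rho^2)-\rho'W=0.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $Q$. Since all residues of $W$ equal~$1$,
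the double poles of $W'$ and $W^2$ cancel. So $Q$ has at most simple
poles, they lie in~$\La$, and their residues $c_\la$ are real.

Substituting $W=h\mp\pi i\rho$, we find that
\[
    Q=\rho h'-\rho'h+\rho h^2\mp2\pi i\rho^2h,\qquad\pm y>0.
\]
By~\eqref{eq:rho} and~\eqref{eq:h},
\[
    |Q(z)|\le C(1+|y|^{-2})\re^{-2\pi\beta|y|}.
\]
Consequently, the boundary values $Q_\pm:=Q(\cdot\pm i0)$ exist as
tempered distributions. By the Paley--Wiener theorem, the spectra of
$Q_+$ and $Q_-$ lie in $[\beta,\infty)$ and $(-\infty,-\beta]$
respectively. On the other hand,
\[
    Q_--Q_+=2\pi i\sum_{\la\in\La}c_\la\delta_\la.
\]
Lemma~\ref{lem:unique} now gives $Q_+=Q_-$. The two spectra are disjoint,
so both distributions vanish, and $Q\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:cauchy}, $W=F'/F$ for an entire function $F$ whose zero
set is exactly~$\La$. As $W'+W^2=F''/F$, Lemma~\ref{lem:riccati} reads
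\[
    \rho F''-\rho'F'+\pi^2\rho^3F=0.
\]
Fix $\la_0\in\La$ and put $\Phi(z):=\int_{\la_0}^z\rho$. The functions
$\re^{\pm\pi i\Phi}$ solve this equation and are linearly independent,
because $\rho\not\equiv0$. Thus $F$ is their linear combination near any
point where $\rho\ne0$, and hence everywhere. Since $F(\la_0)=0$, we get
\[
    F=c\sin\pi\Phi,\qquad c\ne0.
\]

It follows that, for every $n\in\bZ$, the function $\Phi-n$ has only real
zeros. It is a nonconstant real entire function of exponential type, so
its Hadamard factorization shows that
\[
    \Im\frac{\rho(z)}{\Phi(z)-n}\le0,\qquad y>0.
\]
Multiply this inequality by $|n|$, and let $n$ tend first to $+\infty$
and then to $-\infty$. We obtain $\Im\rho(z)=0$ for $y>0$. Therefore
$\rho$ is a nonzero real constant, $F(z)=c\sin\pi\rho(z-\la_0)$, and
$\La=\la_0+\rho^{-1}\bZ$.
\end{proof}

\begin{remark}
For $S=[-b,-a]\cup[a,b]$, a number $r$ is admissible exactly when no
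multiple of $r$ lies in $[2a,2b]$. If $a>m(b-a)$ for an integer $m\ge1$,
then Theorem~\ref{thm:main} also applies to
$2b/(m+1)<p<q<2a/m$. We do not determine all the pairs
$(d_-(\La),d_+(\La))$ that occur for a given gap. For instance, when
$b>2a$, the range $2b-4a\le d_-(\La)\le2b$ is covered neither by
Theorem~\ref{thm:main} nor by Theorem~\ref{thm:rigid}.
\end{remark}

\end{document}
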